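\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fs}{f_{\mathrm{SYK}}}

\title{Inequivalence of the Gurau--Witten and Sachdev--Ye--Kitaev Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gurau--Witten tensor model was introduced as a quantum system without disorder whose large $N$ thermodynamics and correlation functions are those of the Sachdev--Ye--Kitaev (SYK) model. The two models agree at every order in perturbation theory. We prove that, for quartic interactions, they disagree at low temperature. The ground state energy per Majorana fermion of the tensor model is asymptotically below $-0.04575\,J$, whereas the energy of the SYK solution is never below $-0.044\,J$. Consequently, neither the free energy nor the two-point function has the SYK limit when $\beta J\ge 200$. The same holds for the complex $U(N)^2\times O(N)$ model of Klebanov and Tarnopolsky and for Ferrari's matrix version of it. The proof uses trial states which break an orthogonal symmetry, and a non-perturbative melonic limit for the evolution that prepares them.
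\end{abstract}

\tableofcontents

\section{Introduction and Conclusion}

Equivalences between large $N$ models are usually established one Feynman graph at a time. The $N\to-N$ duality between orthogonal and symplectic tensor models of Gurau and Keppler \cite{GK} is an example, and its authors caution that it need not extend to every physical property. This paper examines a graph by graph equivalence which motivates much of the interest in tensor models.

The SYK model \cite{SY,Kitaev,MS} describes $n$ Majorana fermions with random quartic couplings. It is dominated by the melonic graphs of tensor models \cite{Gurau,BGRR,CT}. On this basis Witten \cite{Witten} proposed a tensor Hamiltonian without disorder and stated that its thermodynamics and correlation functions have the same large $N$ limit. Uncolored variants were introduced by Klebanov and Tarnopolsky \cite{KT}, and matrix variants by Ferrari \cite{Ferrari}. The effective action and the phase diagram of these models were studied in \cite{BG,AFS}, and bounds on their spectra were obtained in \cite{KMPT}.

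For the SYK model the melonic prediction is now a theorem. The free energy limit was found at high temperature in \cite{GPSZ}, and He \cite{He} derived the Schwinger--Dyson thermodynamics at every temperature. We are not aware of a corresponding result for the tensor Hamiltonians.

Some other melonic models are known, at the physics level of rigor, to be unstable. In the bipartite tensor model and in certain pairs of coupled SYK models a singlet bilinear has a complex scaling dimension \cite{KPT,KKTZ,Benedetti}. Kim, Klebanov, Tarnopolsky and Zhao \cite{KKTZ} found numerically that it condenses, and theirs is the work closest to ours. We show that a similar polarization, in a \emph{non-singlet} channel, lowers the energy of Witten's original model.

\paragraph{Main result.}
We allow one tensor index, the \emph{flavor}, to have a smaller range than the other two.

\begin{definition}\label{def:models}
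Let $J>0$ and $2\le M\le N$. Greek indices run from $1$ to $M$ and Latin indices from $1$ to $N$. The \emph{Gurau--Witten model} has $n=4MN^2$ Majorana fermions $\psi^p_{\mu ij}$, $p=0,1,2,3$, normalized by $\{\psi_I,\psi_{I'}\}=\delta_{II'}$, and Hamiltonian:
\[
H=\frac{J}{N\sqrt M}\sum \psi^0_{\mu ij}\,\psi^1_{\nu jk}\,\psi^2_{\mu kl}\,\psi^3_{\nu li}\;.
\]
The \emph{complex model} has $MN^2$ complex fermions $\psi_{\mu ij}$, that is $n=2MN^2$ Majorana fermions, and Hamiltonian:
\[
H=\frac{J}{2N\sqrt M}\sum \big[\psi_{\mu ij}\,\psi^\dagger_{\nu kj}\,\psi_{\mu kl}\,\psi^\dagger_{\nu il}\big]\;,
\]
where the bracket denotes the totally antisymmetrized product.
\end{definition}

For $M=N$ these are the $O(N)^6$ model of \cite{Witten} and the $U(N)^2\times O(N)$ model of \cite{KT}. The regime $M\ll N$ is that of \cite{Ferrari}. By the \emph{large $N$ limit} we mean any sequence with $M\to\infty$ and $N\ge M$.

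Let $E_0$ be the lowest eigenvalue of $H$. The partition function, the free energy and the two-point function are:
\[
Z(\beta)=\Tr e^{-\beta H},\qquad f_N(\beta)=\frac1n\ln Z(\beta),\qquad
G_N(\tau)=\frac1{nZ}\sum_{I=1}^n\Tr\big(e^{-(\beta-\tau)H}\psi_Ie^{-\tau H}\psi_I\big)\;,
\]
where $I$ runs over the Majorana components. We write $\fs$ and $G$ for the free energy and the two-point function given by the SYK Schwinger--Dyson equation with the same $J$ (Sec.~\ref{sec:melonic}). These are the sums of the leading graphs of $f_N$ and $G_N$.

\begin{theorem}\label{thm:main}
For both models of Definition~\ref{def:models}, in the large $N$ limit:
\begin{equation}\label{eq:main}
\limsup\frac{E_0}{nJ}\le-\frac{3\pi+14}{512}<-0.04575\;.
\end{equation}
On the other hand, $\fs(\beta)\le\frac12\ln2+0.044\,\beta J$ for all $\beta\ge0$. In particular:
\[
\liminf f_N(\beta)>\fs(\beta)\qquad\text{whenever }\beta J\ge200\;.
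\]
\end{theorem}

\begin{proof}
Eq.~\eqref{eq:main} is proved in Sec.~\ref{sec:limit} and the bound on $\fs$ in Proposition~\ref{prop:syk}. The last statement follows from $f_N\ge-\beta E_0/n$ and $200\cdot0.00175>\frac12\ln2$.
\end{proof}

Numerically, the SYK ground state energy is $-0.0406\,nJ$ \cite{ACT}, so the discrepancy exceeds $12\%$. The following consequences are proved in Appendix~\ref{ap:cor}.

\begin{cor}\label{cor:main}
For both models:
\begin{enumerate}
\item If $\beta J\ge200$, no subsequence of $G_N$ converges pointwise to $G$.
\item Every complex neighborhood of the interval $[0,200/J]$ contains a zero of $Z$ once $M$ is large enough.
\end{enumerate}
\end{cor}

The mechanism is as follows. In the Gurau--Witten model, choose a symplectic form on a flavor space and use it, with opposite signs, to define Fock vacua for the two tensors that share this flavor. Do the same for the other flavor space. The Hamiltonian then creates four particles out of the vacuum with squared amplitude about $nJ^2/16$. For a fixed Fock vacuum in the SYK model this quantity is about $nJ^2/64$. Perturbation theory around the symmetric state does not see the extra factor of four.

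To turn this into an energy gain we rotate the vacuum with a quartic generator. Rotated Gaussian states were used as trial states for the SYK model by Hastings and O'Donnell \cite{HO}. Our states contain of order $n$ particles, so their energy cannot be read off from any fixed order of perturbation theory. The main technical step (Proposition~\ref{prop:conv} and Theorem~\ref{thm:KB}) shows that the melonic expansion gives the true large $N$ limit of this rotation.

\paragraph{Conclusion and Outlook.}
Melonic dominance alone does not determine the thermodynamics of a tensor model. We add some comments on the scope of the result.
\begin{itemize}
\item Contracting an index of the Gurau--Witten model with a symplectic form, as in \cite{GK}, amounts to an orthogonal change of variables in one tensor. The theorem therefore covers all the graded versions of this model.
\item The trial states break the flavor symmetry. We expect the true low temperature phase to do so as well, but we do not prove this and we do not determine $\lim E_0/n$.
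\item We expect $f_N\to\fs$ at high temperature. This is not proved here, so Corollary~\ref{cor:main} does not locate the transition within $[0,200/J]$.
\item For even $M$ the trial states are singlets of the special orthogonal or special unitary groups acting on the Latin indices, so \eqref{eq:main} survives gauging these groups. We do not treat the gauging of the flavor groups.
\item Our argument does not decide the case of a single real $O(N)^3$ tensor, nor that of interactions of order higher than four.
\end{itemize}

\paragraph{Outline of the paper.}
Sec.~\ref{sec:def} recalls the melonic solution and defines the trial states. Sec.~\ref{sec:syk} bounds the SYK free energy. Sec.~\ref{sec:tensor} bounds the energy of the trial states. Appendix~\ref{ap:pairings} contains the combinatorial estimate used there, and Appendix~\ref{ap:cor} proves Corollary~\ref{cor:main}.

\section{Definitions}\label{sec:def}

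\subsection{The Melonic Solution}\label{sec:melonic}

\paragraph{Melonic graphs.}
The interactions of Definition~\ref{def:models} are tetrahedral. We give color $0$ to the indices $i,k$, color $1$ to $j,l$ and color $2$ to the flavors. A \emph{face} of a Feynman graph is a closed index line, and $F_c$ denotes the number of faces of color $c$.

A two-point graph is \emph{melonic} if it is a bare edge or has the following form. The first external leg is attached to a vertex $x$. The other three legs of $x$ are joined by melonic two-point graphs to the corresponding legs of a vertex $y$, the \emph{partner} of $x$. The fourth leg of $y$ is joined to the second external leg by a melonic two-point graph. This decomposition is unique.

A connected vacuum graph with $k$ vertices satisfies:
\begin{equation}\label{eq:faces}
F_0+F_1\le k+2\;,\qquad F_0+F_1+F_2\le 3+\tfrac32k\;.
\end{equation}
The first inequality is Euler's. The second is the theorem of \cite{CT} (see also \cite{KT}), which also states that equality holds exactly for the graphs obtained by closing a melonic two-point graph. Opening any edge of such a graph gives a melonic two-point graph.

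If flavors take $M\le N$ values, the amplitude of a graph divided by $MN^2$ is proportional to:
\begin{equation}\label{eq:amplitude}
(M/N)^{k+2-F_0-F_1}\,M^{F_0+F_1+F_2-3-3k/2}\;.
\end{equation}
This factor equals $1$ for melonic graphs and tends to $0$ for all the others.

\paragraph{The Schwinger--Dyson equation.}
Sums over $\omega$ run over the positive frequencies $\omega=(2j+1)\pi/\beta$, $j\ge0$. For real continuous functions with $h(\tau)=h(\beta-\tau)$ we use the transform and the Parseval identity:
\[
\hat h(\omega)=\int_0^\beta h(\tau)\sin(\omega\tau)\,d\tau\;,\qquad
\int_0^\beta h_1h_2=\frac2\beta\sum_\omega\hat h_1\hat h_2\;.
\]
The melonic two-point function $G$ is the function of this kind which solves:
\begin{equation}\label{eq:SD}
\hat G=\frac1{\omega+\hat\Sigma}>0\;,\qquad \Sigma=J^2G^3\;,
\end{equation}
and the melonic free energy is \cite{MS}:
\begin{equation}\label{eq:fsyk}
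\fs(\beta)=\frac12\ln2+\sum_\omega\ln\Big(1+\frac{\hat\Sigma}\omega\Big)-\frac{3\beta J^2}8\int_0^\beta G^4\;.
\end{equation}
The solution is unique. Indeed, two solutions satisfy $\hat G_1-\hat G_2=-\hat G_1\hat G_2(\hat\Sigma_1-\hat\Sigma_2)$, so that $\int(G_1-G_2)(G_1^3-G_2^3)\le0$.

We use two known results.
\begin{itemize}
\item \emph{The SYK model} \cite{He}. Let $H_{\rm SYK}=\sum_{I_1<\dots<I_4}J_{I_1\dots I_4}\psi_{I_1}\cdots\psi_{I_4}$, with independent centered Gaussian couplings of variance $6J^2/n^3$. For every $\beta>0$ the solution $G$ exists and $n^{-1}\mathbb E\ln\Tr e^{-\beta H_{\rm SYK}}\to\fs(\beta)$. In particular $\fs$ is convex.
\item \emph{Perturbative agreement} \cite{Witten,KT,Ferrari}. By \eqref{eq:amplitude}, every Taylor coefficient of $f_N$ at $\beta=0$ converges to that of $\fs$. This is needed only for the second part of Corollary~\ref{cor:main}.
\end{itemize}

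\subsection{Polarized Vacua and Trial States}

Let $d=\lfloor M/2\rfloor$. Set $r=4$ for the Gurau--Witten model and $r=2$ for the complex model, so that $n=rMN^2$. We define annihilation operators $a^p_{\mu ij}$, with $p\in\mathbb Z_r$ and $1\le\mu\le d$, by:
\begin{align*}
r=4:&\qquad a^p_{\mu ij}=\tfrac1{\sqrt2}\big(\psi^p_{2\mu-1,ij}+\imath s_p\,\psi^p_{2\mu,ij}\big)\;,\qquad s_0=s_1=1,\quad s_2=s_3=-1\;,\\
r=2:&\qquad a^0_{\mu ij}=\psi_{\mu ij}\;,\qquad a^1_{\mu ij}=\psi^\dagger_{d+\mu,ji}\;.
\end{align*}
From now on flavors run from $1$ to $d$. Let $\mathcal F$ be the Fock space of these operators, $\Omega$ its vacuum and $\mathcal N$ the number operator.

\begin{definition}[Trial States]
The trial states are $\Psi_t=e^{tK}\Omega$, $t\in\mathbb R$, where:
\[
K=T^\dagger-T\;,\qquad T=\frac{r}{4N\sqrt d}\sum a^0_{\mu ij}\,a^1_{\nu jk}\,a^2_{\mu kl}\,a^3_{\nu li}\;.
\]
If $M$ is odd, the fermions of the unused flavor are put in the maximally mixed state.
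\end{definition}

The substitution $a^p\mapsto e^{\imath\pi/4}a^{p+1}$ leaves $T$ invariant, because a cyclic shift of four fermions gives a sign. It is implemented by a unitary operator $S$ which fixes every $\Psi_t$.

\begin{lem}\label{lem:energy}
For every real $t$:
\[
E_0\le-\frac J4\sqrt{\frac dM}\;\frac{\mathrm d}{\mathrm dt}\langle\Psi_t,\mathcal N\Psi_t\rangle\;.
\]
\end{lem}

\begin{proof}
As $H$ is antisymmetrized, its terms involving an unused flavor have zero expectation. The remaining terms are $J\sqrt{d/M}\,(T+T^\dagger)+H'$, and we claim that $H'$ has zero expectation in every $\Psi_t$.

For $r=4$, use $\psi^p_{2\mu-1}\otimes\psi^{p+2}_{2\mu-1}+\psi^p_{2\mu}\otimes\psi^{p+2}_{2\mu}=a^p_\mu\otimes a^{p+2}_\mu+a^{p\dagger}_\mu\otimes a^{p+2\,\dagger}_\mu$. Then $H'$ consists of terms $a^0a^{1\dagger}a^2a^{3\dagger}$ and their adjoints. They change the difference between the numbers of particles of types $0$ and $1$, and this difference vanishes on $\Psi_t$.

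For $r=2$, $H'$ is proportional to $H^0-H^1$, where $H^p=\sum[a^p_{\mu ij}a^{p\dagger}_{\nu kj}a^p_{\mu kl}a^{p\dagger}_{\nu il}]$. The relative sign comes from a cyclic shift. Thus $H'$ is odd under $S$.

The state $\Psi_{-t}=e^{\imath\pi\mathcal N/4}\Psi_t$ therefore has energy $-J\sqrt{d/M}\,\langle\Psi_t,(T+T^\dagger)\Psi_t\rangle$. We conclude with $[\mathcal N,K]=4(T+T^\dagger)$.
\end{proof}

\section{The SYK Model}\label{sec:syk}

The melonic free energy is the minimum of an explicit functional, so any test function gives an upper bound.

\begin{prop}\label{prop:syk}
We have $\limsup_{\beta\to\infty}\fs(\beta)/\beta<0.044\,J$. By convexity, the slope of $\fs$ is everywhere at most $0.044\,J$, and $\fs(\beta)\le\frac12\ln2+0.044\,\beta J$.
\end{prop}

\begin{proof}
Let $h$ be a function with $\hat h>0$. Applying $\ln y\le y-1$ to $y=(\omega+\hat\Sigma)\hat h$ gives:
\[
\ln\big(1+\hat\Sigma/\omega\big)\le\hat\Sigma\hat h+\omega\hat h-1-\ln(\omega\hat h)\;.
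\]
Moreover $\sum_\omega\hat\Sigma\hat h=\frac{\beta J^2}2\int G^3h$, and $G^3h\le\frac34G^4+\frac14h^4$. Inserting this in \eqref{eq:fsyk}:
\begin{equation}\label{eq:variational}
\fs(\beta)\le\frac12\ln2+\sum_\omega\big(\omega\hat h-1-\ln(\omega\hat h)\big)+\frac{\beta J^2}8\int_0^\beta h^4\;,
\end{equation}
with equality for $h=G$.

For $x>0$ let:
\[
g_x(\tau)=\frac{\cosh\big(x(\beta/2-\tau)\big)}{2\cosh(\beta x/2)}\;,\qquad \hat g_x(\omega)=\frac{\omega}{\omega^2+x^2}\;.
\]
Take $h=\frac14g_x+\frac34g_b$ with $b=25x$. Then:
\[
\omega\hat h=\frac{\omega^2(\omega^2+c^2)}{(\omega^2+x^2)(\omega^2+b^2)}\;,\qquad c^2=\frac{b^2+3x^2}4\ge\frac{b^2}4\;.
\]
We use the classical sums $\sum_\omega\ln(1+x^2/\omega^2)=\ln\cosh\frac{\beta x}2$ and $\sum_\omega\frac{x^2}{\omega^2+x^2}=\frac{\beta x}4\tanh\frac{\beta x}2$. As $\beta\to\infty$, the sum in \eqref{eq:variational} divided by $\beta$ tends to:
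\[
\frac{x+b-c}2-\frac{x+3b}{16}\le2x\;.
\]
The last term of \eqref{eq:variational} divided by $\beta$ tends to:
\[
\frac{J^2}4\int_0^\infty\Big(\frac{e^{-x\tau}+3e^{-25x\tau}}8\Big)^4d\tau
=\frac{J^2}{2^{14}x}\Big(\frac14+\frac{12}{28}+\frac{54}{52}+\frac{108}{76}+\frac{81}{100}\Big)<\frac{3.95\,J^2}{2^{14}x}\;.
\]
For $x=0.011\,J$ the two contributions add up to less than $0.04392\,J$.
\end{proof}

\section{Tensor Models}\label{sec:tensor}

By Lemma~\ref{lem:energy} we need to know how fast $e^{tK}$ creates particles. We write this evolution as a differential equation for matrices of operators and compare its solution with the Taylor series.

\subsection{Matrix Representation}

Let $e^c_i$, with $c\in\mathbb Z_2$ and $1\le i\le N$, be the standard basis of $\mathbb C^N\oplus\mathbb C^N$. On $(\mathbb C^N\oplus\mathbb C^N)\otimes\mathcal F$ define:
\[
A^p_\mu=\frac1{\sqrt N}\sum_{i,j}|e^p_i\rangle\langle e^{p+1}_j|\otimes a^p_{\mu ij}\;.
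\]
We call the operators $A^p_\mu$ and their adjoints \emph{letters}. For any operator $X$ on this space set:
\[
X(t)=e^{-tK}Xe^{tK}\;,\qquad
\varphi(X)=\frac1N\sum_{c,i}\langle e^c_i\otimes\Omega,\,X\,e^c_i\otimes\Omega\rangle\;,\qquad
\|X\|_\varphi^2=\varphi(X^\dagger X)\;.
\]
The seminorm satisfies $\|YX\|_\varphi\le\|Y\|\,\|X\|_\varphi$, where $\|\cdot\|$ is the operator norm.

\begin{lem}\label{lem:norm}
Every letter satisfies $\|X(t)\|\le\sqrt2$ for real $t$.
\end{lem}

\begin{proof}
As $e^{tK}$ is unitary, it suffices to treat $A=A^p_\mu$. On its nonzero block:
\[
AA^\dagger=1-\frac1N\sum_{i,i'}|e_i\rangle\langle e_{i'}|\otimes E_{i'i}\;,\qquad E_{i'i}=\sum_ja^{p\dagger}_{\mu i'j}a^p_{\mu ij}\;.
\]
The $E_{i'i}$ define a polynomial representation of $\mathfrak{gl}_N$. By the formula for the quadratic Casimir, the sum acts as $\lambda_s-s+1$ on the component of $\mathbb C^N\otimes V_\lambda$ obtained by adding a box to row $s\le N$ of the partition $\lambda$. This is at least $1-N$, so $AA^\dagger\le2$.
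\end{proof}

In both models the equation of motion is:
\begin{equation}\label{eq:eom}
[A^p_\mu,K]=\frac{(-1)^{p+1}}{\sqrt d}\sum_{\nu=1}^d\big(A^{p+1}_\nu A^{p+2}_\mu A^{p+3}_\nu\big)^\dagger\;.
\end{equation}
Thus every letter obeys:
\begin{equation}\label{eq:letter}
\dot X(t)=\pm\frac1{\sqrt d}\sum_\nu Y_1(t)Y_2(t)Y_3(t)\;,
\end{equation}
where $Y_1$ and $Y_3$ are letters of flavor $\nu$, and $Y_2$ is a letter with the flavor of $X$.

\begin{definition}[Tree Words]
A \emph{tree word} of order $0$ is a letter. A tree word of order $k+1$ is obtained from one of order $k$ by replacing one of its $2k+1$ letters $X$ by $\pm d^{-1/2}\sum_\nu Y_1Y_2Y_3$, with a new summation index $\nu$.
\end{definition}

A tree word of order $k$ has the form $\pm d^{-k/2}\sum_{\nu_1,\dots,\nu_k}X_1\cdots X_{2k+1}$. Each summed flavor is carried by two letters. The remaining letter, the \emph{root}, has a fixed flavor. The adjoint of a tree word is a tree word.

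Write $X(t)=\sum_kt^kX^{(k)}$. By the Leibniz rule, $k!\,X^{(k)}$ is a sum of $(2k-1)!!$ tree words of order $k$. We recall that:
\begin{equation}\label{eq:trees}
\sum_{k\ge0}\frac{(2k-1)!!}{k!}\,t^k=(1-2t)^{-1/2}\;.
\end{equation}

\subsection{Perturbative Expansion}

Lemma~\ref{lem:norm} gives \eqref{eq:letter} a Lipschitz constant of order $\sqrt d$, so errors may be amplified by $e^{C\sqrt d}$. We overcome this by expanding to an order much larger than $\sqrt d$. The following estimate, proved in Appendix~\ref{ap:pairings}, reaches such orders.

\begin{prop}\label{prop:words}
Let $0<\epsilon\le\frac12$. Let $V$ be a product of $l\ge1$ tree words whose orders add up to $k$, and set $m=2k+l$. If $m\le\epsilon\,d^{1/(2-2\epsilon)}$, then:
\[
\|V\|_\varphi\le5^{\epsilon m}\,m^{\epsilon l/4}\;.
\]
\end{prop}

\begin{prop}\label{prop:conv}
Let $0<t_*<\frac12$. For every letter $X$:
\[
\lim_{k_0\to\infty}\ \limsup_{\text{large }N}\ \sup_{0\le t\le t_*}\Big\|X(t)-\sum_{k\le k_0}t^kX^{(k)}\Big\|_\varphi=0\;.
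\]
\end{prop}

\begin{proof}
Fix $t_1\in(t_*,\frac12)$, and then $\epsilon\in(0,\frac12]$ so small that $\vartheta=25^\epsilon t_*/t_1<1$. The constants $C,C'\ge1$ below depend only on these choices.

\emph{First: Taylor coefficients.} Let $\mathcal R_l$ be the set of entire functions of $z$ of the form:
\[
R(z)=X_1(zs_1)\cdots X_{l'}(zs_{l'})\;,\qquad 0\le l'\le l\;,
\]
with letters $X_i$ and times $s_i\in[0,t_*]$. By \eqref{eq:trees}, the coefficient $[z^k]R$ is a combination of products of $l'$ tree words of total order $k$, with weights adding up to at most $(t_*/t_1)^k(1-2t_1)^{-l'/2}$. Proposition~\ref{prop:words} gives:
\begin{equation}\label{eq:coeff}
\big\|[z^k]R\big\|_\varphi\le2\vartheta^k\big(C(2k+l)^{\epsilon/4}\big)^l\qquad\text{if }2k+l\le\epsilon\,d^{1/(2-2\epsilon)}\;.
\end{equation}
The factor $2$ covers the empty product. Set:
\[
L=\big\lceil d^{(1+\epsilon)/2}\big\rceil\;,\qquad B=C(5L)^{\epsilon/4}\;,\qquad\Lambda=5\sqrt d\,B^2\;.
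\]
Since $\frac{1+\epsilon}2<\frac1{2-2\epsilon}$, for large $d$ Eq.~\eqref{eq:coeff} applies to all $k\le L$ and $l\le2L+1$. In this range it gives $\|[z^k]R\|_\varphi\le2\vartheta^kB^l$. Furthermore:
\begin{equation}\label{eq:gap}
\Lambda=O\big(d^{\frac12+\frac{\epsilon(1+\epsilon)}4}\big)=o(L)\;.
\end{equation}

\emph{Second: an equation for the error.} For an entire function $F$ write $\{F\}=\sum_{k\le L}[z^k]F$, and define:
\[
\Delta(X,t;R)=\big\{\big(X(t)-X(zt)\big)R(z)\big\}\;.
\]
Abbreviate $Y_i=Y_i(s)$ and $\tilde Y_i=Y_i(zs)$. Eq.~\eqref{eq:letter} gives:
\[
X(t)-X(zt)=\pm\frac1{\sqrt d}\sum_\nu\int_0^t\big(Y_1Y_2Y_3-z\,\tilde Y_1\tilde Y_2\tilde Y_3\big)\,ds\;.
\]
Using $\{zF\}=\{F\}-[z^L]F$ and telescoping, we obtain:
\begin{multline}\label{eq:duhamel}
\Delta(X,t;R)=\pm\frac1{\sqrt d}\sum_\nu\int_0^t\Big(Y_1Y_2\,\Delta(Y_3,s;R)+Y_1\,\Delta(Y_2,s;\tilde Y_3R)\\
+\Delta(Y_1,s;\tilde Y_2\tilde Y_3R)+[z^L]\,\tilde Y_1\tilde Y_2\tilde Y_3R\Big)\,ds\;.
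\end{multline}
The exact operators multiplying $\Delta$ stand on its left, where Lemma~\ref{lem:norm} controls them.

\emph{Third: iteration.} For $0\le j\le L$ let $\delta_j(t)=B^{-2j}\sup\|\Delta(X,t;R)\|_\varphi$, the supremum being over letters $X$ and $R\in\mathcal R_{2j}$. As $2+\sqrt2+1\le5$, Eq.~\eqref{eq:duhamel} yields:
\[
\delta_j(t)\le\Lambda\int_0^t\big(\delta_{j+1}(s)+B\vartheta^L\big)\,ds\qquad(j<L)\;.
\]
Bounding the two terms in the definition of $\Delta$ separately gives $\delta_L\le C'B$. Therefore:
\[
\delta_0(t)\le B\,\vartheta^Le^{\Lambda}+C'B\,\frac{\Lambda^L}{L!}\;,
\]
which tends to zero by \eqref{eq:gap}. Hence $\|X(t)-\sum_{k\le L}t^kX^{(k)}\|_\varphi\to0$ uniformly on $[0,t_*]$.

Finally, by \eqref{eq:coeff} with $l=1$, the terms with $k_0<k\le L$ contribute at most $2C\sum_{k>k_0}\vartheta^k(2k+1)^{\epsilon/4}$. This tends to zero as $k_0\to\infty$.
\end{proof}

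\subsection{The Large \boldmath$N$ Limit}\label{sec:limit}

For $A=A^p_\mu$ consider the two-point functions:
\[
u_N(t,t')=\varphi\big(A(t)A(t')^\dagger\big)\;,\qquad v_N(t,t')=\varphi\big(A(t)^\dagger A(t')\big)\;.
\]
By the symmetry $S$ and by permutations of the flavors, they do not depend on $p$ or $\mu$. They are thus the averages over all modes of $\langle\Omega,a(t)a^\dagger(t')\Omega\rangle$ and $\langle\Omega,a^\dagger(t)a(t')\Omega\rangle$.

Both kernels are positive semidefinite. They are real and symmetric, because $K$ is real in the occupation number basis. Moreover:
\begin{equation}\label{eq:diag}
u_N(t,t)+v_N(t,t)=1\;,\qquad v_N(0,0)=0\;,\qquad\langle\Psi_t,\mathcal N\Psi_t\rangle=rdN^2\,v_N(t,t)\;.
\end{equation}

\begin{theorem}[Melonic Evolution]\label{thm:KB}
For $0\le t,t'<\frac12$, the kernels $u_N,v_N$ converge in the large $N$ limit to real analytic kernels $u,v$. These satisfy the Kadanoff--Baym equation:
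\begin{equation}\label{eq:KB}
\partial_tu(t,t')=\int_0^{t'}\!v(t,s)^3v(s,t')\,ds-\int_{t'}^t\!v(t,s)^3u(s,t')\,ds-\int_0^t\!u(t,s)^3u(s,t')\,ds\;,
\end{equation}
and the same equation with $u$ and $v$ exchanged.
\end{theorem}

\begin{proof}
Expand $\langle\Omega,e^{-tK}a\,e^{(t-t')K}a^\dagger e^{t'K}\Omega\rangle$ with Wick's theorem. The vacuum components cancel, since the three exponentials multiply to the identity. Each Taylor coefficient of $u_N$ is then a finite sum of connected two-point graphs with tetrahedral vertices.

The average over modes closes the two external legs into an edge. The dependence on $N$ and $d$ is therefore given by \eqref{eq:amplitude}, with $d$ in place of $M$. Each Taylor coefficient converges to the sum of its melonic graphs, and the same holds for $v_N$.

By \eqref{eq:coeff} and the Cauchy--Schwarz inequality, the resulting power series $u,v$ converge for $|t|,|t'|<\frac12$. By Proposition~\ref{prop:conv} they are the limits of $u_N,v_N$. It remains to check \eqref{eq:KB} as an identity between power series.

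Let $\eta=\partial T/\partial a$ be the left derivative. For instance $\eta=(N\sqrt d)^{-1}\sum a^1_{\nu jk}a^2_{\mu kl}a^3_{\nu li}$ for $a=a^0_{\mu ij}$, in both models. Since $\dot a=-\eta^\dagger$, the series $\partial_tu$ is the sum of the melonic graphs of $-\langle\eta^\dagger(t)a^\dagger(t')\rangle$.

In such a graph the vertex $\eta^\dagger(t)$ has a partner. The partner comes from the term $-T$ of $K$, and enters as $-a\eta$ at some time $s$ in one of the three exponentials. The four melonic two-point graphs attached to it are summed independently. The three between $\eta$ and $\eta^\dagger$ give $u(t,s)^3$ if $\eta$ stands to the left of $\eta^\dagger$, and $v(t,s)^3$ otherwise. The three positions of the partner contribute to $\langle\eta^\dagger(t)a^\dagger(t')\rangle$ as follows:
\[
\begin{array}{lll}
\text{in }e^{t'K}:&\eta^\dagger a^\dagger(-a\eta)&\longrightarrow\ -\int_0^{t'}v(t,s)^3\,v(s,t')\,ds\;,\\[3pt]
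\text{in }e^{(t-t')K}:&\eta^\dagger(-a\eta)\,a^\dagger&\longrightarrow\ +\int_{t'}^tv(t,s)^3\,u(s,t')\,ds\;,\\[3pt]
\text{in }e^{-tK}:&(+a\eta)\,\eta^\dagger a^\dagger&\longrightarrow\ +\int_0^tu(t,s)^3\,u(s,t')\,ds\;.
\end{array}
\]
This proves \eqref{eq:KB}. For $v$ the partner comes from $T^\dagger$ and enters as $\eta^\dagger a^\dagger=-a^\dagger\eta^\dagger$. The computation is the same with creation and annihilation operators exchanged.
\end{proof}

\paragraph{The energy.}
We do not need to solve \eqref{eq:KB}. Setting $t'=t$ in the equation for $v$ gives:
\begin{equation}\label{eq:rate}
\frac{\mathrm d}{\mathrm dt}v(t,t)=2\int_0^t\big(u(t,s)^4-v(t,s)^4\big)\,ds\;.
\end{equation}
Adding the two equations gives, for $\rho=u+v$:
\begin{equation}\label{eq:rho}
\partial_t\rho(t,t')=-\int_{t'}^t\big(u(t,s)^3+v(t,s)^3\big)\rho(s,t')\,ds\;.
\end{equation}

\begin{lem}\label{lem:cos}
For $0\le s,t<\frac12$ we have $u(t,s)\ge\cos t\cos s$ and $|v(t,s)|\le\sin t\sin s$.
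\end{lem}

\begin{proof}
The kernels are analytic and positive semidefinite. Hence $u(t,s)=\langle\alpha_t,\alpha_s\rangle$ and $v(t,s)=\langle\gamma_t,\gamma_s\rangle$ for two $C^1$ curves in real Hilbert spaces. By \eqref{eq:diag} the curve $(\alpha_t,\gamma_t)$ lies on the unit sphere and $\gamma_0=0$. By \eqref{eq:rho} its squared speed is:
\[
\partial_t\partial_{t'}\rho(t,t')\big|_{t'=t}=u(t,t)^3+v(t,t)^3\le1\;.
\]
Therefore $\rho(t,s)\ge\cos(t-s)$. In particular $\|\alpha_t\|\ge\rho(t,0)\ge\cos t$, so $\|\gamma_t\|\le\sin t$. This gives the bound on $v$. Then $u=\rho-v\ge\cos(t-s)-\sin t\sin s=\cos t\cos s$.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:main}]
Lemma~\ref{lem:energy}, Eq.~\eqref{eq:diag} and $n=rMN^2$ give, for every $t$:
\[
\frac{E_0}{nJ}\le-\frac14\Big(\frac dM\Big)^{3/2}\frac{\mathrm d}{\mathrm dt}v_N(t,t)\;.
\]
We average over $t\in[\frac\pi8,\frac\pi8+\delta]\subset[0,\frac12)$, take the large $N$ limit with Theorem~\ref{thm:KB}, and let $\delta\to0$. As $d/M\to\frac12$:
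\[
\limsup\frac{E_0}{nJ}\le-\frac1{8\sqrt2}\,\frac{\mathrm d}{\mathrm dt}v(t,t)\Big|_{t=\pi/8}\;.
\]
At $t=\frac\pi8$ we have $\cos^4t-\sin^4t=\frac1{\sqrt2}$ and $\cos^4t+\sin^4t=\frac34$. The integrals of $\cos^4$ and $\sin^4$ over $[0,t]$ are $\frac{3\pi+2}{64}\pm\frac{\sqrt2}8$. By \eqref{eq:rate} and Lemma~\ref{lem:cos}:
\[
\frac{\mathrm d}{\mathrm dt}v(t,t)\ge2\int_0^t\big(\cos^4t\cos^4s-\sin^4t\sin^4s\big)\,ds=\sqrt2\;\frac{3\pi+14}{64}\;.\qedhere
\]
\end{proof}

\appendix

\section{Sums over Pairings}\label{ap:pairings}

This appendix proves Proposition~\ref{prop:words}. As in the jacket arguments of \cite{Gurau,Ferrari}, we count faces two colors at a time. The difference is that the number of vertices now grows with $N$, so we must also control the number of graphs.

\subsection{Two Colors}

\begin{lem}\label{lem:count}
Let the points $1,\dots,2m$ be joined, in this order, into a cycle by links of two alternating colors. For a pairing $\pi$ of the points, let $F(\pi)$ be the total number of cycles that alternate between pairs of $\pi$ and links of a single color. Then $F(\pi)\le m+1$. Moreover, for $x\ge1$ and any set $O$ of points:
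\[
\sum_\pi x^{F(\pi)-m-1}\le\Big(1+\frac mx\Big)^m\;,
\]
where the sum runs over the pairings in which $O$ is the set of the smaller elements of the pairs.
\end{lem}

\begin{proof}
Treat the points outside $O$ in increasing order. When treating $s$, choose its partner $s'<s$ in at most $m$ ways. Delete both points and reconnect the loose links respecting their colors. One cycle is completed for each link joining $s$ to $s'$.

In each of the first $m-1$ steps we have $s<2m$, and the link from $s$ to $s+1$ is still intact. Hence at most one choice of $s'$ completes a cycle, and it completes only one. The last step completes two cycles. Both claims follow.
\end{proof}

\subsection{Three Colors}

Let $V$ be as in Proposition~\ref{prop:words}. Then $V^\dagger V$ is a product of $2l$ tree words of total order $2k$, with $2m$ letters.

We join cyclically consecutive letters by a link with the color, $0$ or $1$, of their common matrix index. We may assume that these colors match, since otherwise $V=0$. They then alternate. We also join two letters carrying the same summed flavor by a link of color $2$. The $2l$ roots have no link of color $2$.

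Wick's theorem expresses $\varphi(V^\dagger V)$ as a sum over pairings $\pi$ in which the left letter of each pair is an annihilator and the right letter is a creator. Let $F_c$ be the number of closed cycles alternating between $\pi$ and links of color $c$. Flavor lines ending at roots contribute $0$ or $1$, so:
\begin{equation}\label{eq:wick}
\|V\|_\varphi^2\le\sum_\pi N^{F_0+F_1-1-m}\,d^{F_2-k}\;.
\end{equation}
Define:
\[
\chi=m+1-F_0-F_1\;,\qquad\chi_c=m-F_c-F_2\quad(c=0,1)\;,\qquad\kappa=\chi_0+\chi_1-l+1\;.
\]
Since $m=2k+l$, we have $F_2-k=(\chi-\kappa)/2$. Lemma~\ref{lem:count}, with $O$ the set of annihilators, gives $\chi\ge0$ and:
\begin{equation}\label{eq:chi}
\sum_\pi x^{-\chi}\le(1+m/x)^m\;.
\end{equation}
As $d\le N$, Eq.~\eqref{eq:wick} implies:
\begin{equation}\label{eq:wick2}
\|V\|_\varphi^2\le\sum_\pi d^{-\chi/2}\,d^{-\kappa/2}\;.
\end{equation}

\begin{lem}\label{lem:paths}
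For $c=0,1$, the links of colors $c$ and $2$ form $l$ disjoint paths. These paths cover all the letters and end at roots.
\end{lem}

\begin{proof}
Within one tree word, these links form a single path through all its letters. The path runs from the end of the word whose outer link has color $c$ to the root.

This follows by induction on the order. Replace a letter $X$ by $Y_1Y_2Y_3$. The path which reached $X$ through its left link now visits $Y_1,Y_3,Y_2$. The path which reached it through its right link now visits $Y_3,Y_1,Y_2$. Both continue along the former flavor link of $X$, or stop if $X$ was the root.

Tree words have odd length, so the $2l$ links between consecutive tree words alternate in color. Those of color $c$ join the $2l$ paths in pairs.
\end{proof}

\begin{lem}\label{lem:kappa}
Every pairing has $\kappa\ge0$, and $\sum_\pi m^{-\kappa/2}\le m^{l/2}\,8^m$.
\end{lem}

\begin{proof}
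Let $\Gamma_c$ be the graph whose vertices are the $l$ paths of Lemma~\ref{lem:paths} and whose edges are the $m$ pairs of $\pi$. Let $C_c$ be its number of connected components. The $F_c+F_2$ closed faces define elements of the cycle space of $\Gamma_c$ over $\mathbb Z_2$.

These elements are independent. Indeed, suppose that a nonempty family of closed faces covers each pair an even number of times. Then a letter lies on a face of color $c$ of the family if and only if it lies on a face of color $2$ of the family. The set of such letters is nonempty and closed under both kinds of links. It therefore contains a whole path, and hence a root. But no closed face of color $2$ contains a root.

It follows that $F_c+F_2\le m-l+C_c$, that is $\chi_c\ge l-C_c$.

The pairs of $\pi$ alone connect the $2l$ tree words into $C$ components. No tree word is a component by itself, as it has odd length, so $C\le l$. Adding the links of color $c$ between consecutive tree words lowers the number of components by $C-C_c$. Adding the links of both colors lowers it by $C-1$. Subadditivity of the rank of edge sets gives $C-1\le(C-C_0)+(C-C_1)$. Hence $C_0+C_1\le l+1$, which proves $\kappa\ge0$.

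For the second claim, join the $l$ paths into one alternating cycle with $l$ new links of color $2$. For every $\pi$ this keeps the old closed faces and creates at least one new one. Apply Lemma~\ref{lem:count} to this cycle with $x=m$, and sum over the at most $4^m$ sets $O$. We obtain $\sum_\pi m^{-\chi_c}\le8^m$. By the Cauchy--Schwarz inequality:
\[
\sum_\pi m^{-\kappa/2}\le m^{l/2}\sum_\pi m^{-(\chi_0+\chi_1)/2}\le m^{l/2}\,8^m\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
Let $x=d^{1/(2-2\epsilon)}$. The hypothesis gives $m\le\epsilon x$, and also $m\le d^{1/\epsilon}$. We apply H\"older's inequality to \eqref{eq:wick2}, and then \eqref{eq:chi} and Lemma~\ref{lem:kappa}:
\[
\|V\|_\varphi^2\le\Big(\sum_\pi x^{-\chi}\Big)^{1-\epsilon}\Big(\sum_\pi d^{-\kappa/(2\epsilon)}\Big)^{\epsilon}
\le e^{\epsilon m}\big(m^{l/2}\,8^m\big)^\epsilon\le25^{\epsilon m}\,m^{\epsilon l/2}\;.\qedhere
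\]
\end{proof}

\section{The Two-Point Function and the Zeros of \boldmath$Z$}\label{ap:cor}

We need two auxiliary facts. The first uses the anticommutator of cubic operators, as in \cite{HO}. Bounds of this order on the spectrum were obtained with Casimir operators in \cite{KMPT}.

\begin{lem}\label{lem:extensive}
There is an absolute constant $C$ such that:
\[
\|H\|\le CJn\;,\qquad\Big\|\sum_I[H,\psi_I]^\dagger[H,\psi_I]\Big\|\le CJ^2n\;.
\]
\end{lem}

\begin{proof}
Call a real antisymmetric tensor $W$ of order four on $\mathbb R^n$ \emph{bounded} if it has operator norm at most $1$ both as an $n\times n^3$ and as an $n^2\times n^2$ matrix. Set:
\[
\eta_a=\sum W_{abce}\psi_b\psi_c\psi_e\;,\qquad W(\psi)=\sum_a\psi_a\eta_a\;.
\]
Then $[W(\psi),\psi_a]=-4\eta_a$. Let $s_n$ be the supremum of $\|W(\psi)\|$ over bounded tensors.

The operator $\sum_a\eta_a^\dagger\eta_a$ is Hermitian with real coefficients, so its components of degree $2$ and $6$ vanish. It therefore equals $c_0\sum W_{abce}^2+c_1W'(\psi)$. Here $c_0,c_1$ are absolute constants and $W'$ is the antisymmetrization of $\sum_{a,b}W_{abce}W_{abc'e'}$.

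For every nontrivial splitting of its indices, the last tensor is a composition of two matrices formed from $W$, tensored with identities. Hence $W'$ is bounded. As $\sum W_{abce}^2\le n$, we obtain:
\[
\Big\|\sum_a\eta_a^\dagger\eta_a\Big\|\le C(n+s_n)\;,\qquad s_n^2\le\frac n2\,C(n+s_n)\;,
\]
where the second inequality is Cauchy--Schwarz. Thus $s_n=O(n)$.

The matrices formed from the tetrahedral contraction have norms $N\sqrt M$, $N$ or $M$, all at most $N\sqrt M$. In both models $H$ is therefore an absolute constant times $J\,W(\psi)$, with $W$ bounded.
\end{proof}

\begin{lem}\label{lem:analytic}
The function $\fs$ is real analytic on $[0,\infty)$, and $G'(0^+)=-4\fs'(\beta)$.
\end{lem}

\begin{proof}
Rescale time to $[0,1]$, so that \eqref{eq:SD} depends only on $\lambda=\beta^2J^2$. The equation reads:
\[
G(\tau)=\frac12-2\sum_\omega\frac{\hat\Sigma}{\omega(\omega+\hat\Sigma)}\sin(\omega\tau)\;,\qquad\Sigma=\lambda G^3\;.
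\]
On continuous symmetric functions, the right hand side is analytic near the solution and has a compact derivative.

A function $\phi$ in the kernel of the linearized equation satisfies $\hat\phi+3\lambda\hat G^2\,\widehat{G^2\phi}=0$. Multiplying by $\widehat{G^2\phi}$ and summing gives $\int G^2\phi^2\le0$. Hence $G^2\phi=0$, and so $\phi=0$. By the Fredholm alternative, the implicit function theorem and uniqueness, $G$ and $\fs$ are analytic in $\lambda\ge0$.

We return to the original time variable. The functional in \eqref{eq:variational} is minimized by $G$, and after rescaling only its last term depends on $\lambda$. This gives $\fs'=\frac{J^2}4\int_0^\beta G^4$. On the other hand:
\[
\frac12-G(\tau)=\frac2\beta\sum_\omega\hat\Sigma\,\hat G\;\frac{\sin(\omega\tau)}\omega\;,
\]
so dominated convergence gives $-G'(0^+)=\frac2\beta\sum_\omega\hat\Sigma\hat G=J^2\int_0^\beta G^4$.
\end{proof}

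\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\beta J\ge200$. Since $f_N$ is convex and $f_N(0)=\frac12\ln2$, Eq.~\eqref{eq:main} and Proposition~\ref{prop:syk} give:
\[
\liminf f_N'(\beta)\ge0.04575\,J-\frac{\ln2}{2\beta}>0.044\,J\ge\fs'(\beta)\;.
\]
From $\sum_I[H,\psi_I]\psi_I=4H$ we get $G_N'(0)=-4f_N'(\beta)$. The function $G_N''$ is convex and symmetric about $\beta/2$, so $G_N''\le G_N''(0)\le CJ^2$ by Lemma~\ref{lem:extensive}. Thus:
\[
G_N(\tau)\le\tfrac12-4f_N'(\beta)\,\tau+CJ^2\tau^2\;.
\]
If a subsequence converged pointwise to $G$, we would obtain $G'(0^+)<-4\fs'(\beta)$, contradicting Lemma~\ref{lem:analytic}.

For the second statement, suppose that along a subsequence $Z$ has no zero in a simply connected neighborhood $U$ of $[0,200/J]$. Then $f_N$ is holomorphic on $U$, with $f_N(0)=\frac12\ln2$. By Lemma~\ref{lem:extensive}, $\operatorname{Re}f_N\le\frac12\ln2+CJ|\beta|$, so these functions form a normal family.

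Any limit has the same Taylor series at $0$ as $\fs$. By Lemma~\ref{lem:analytic} it equals $\fs$ on the whole interval. At $\beta=200/J$ this contradicts Theorem~\ref{thm:main}.
\end{proof}

\end{document}
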